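# Chaotic reversals in the Rikitake two-disk dynamo

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-disk dynamo, introduced by Rikitake in 1958, is the classical low-dimensional model of the irregular reversals of the geomagnetic field. It has two parameters, a dissipation $\mu>0$ and an asymmetry $K>1$. To our knowledge, the evidence that it is chaotic has so far been numerical or asymptotic.

We prove that the model is chaotic for every $K>1$ once $\mu$ is large, and for every $\mu>0$ once $K$ is large. The explicit range $K\ge2$, $\mu\ge10$ is included. For these parameters, every two-sided sequence of sufficiently large integers occurs as the numbers of reversals between consecutive returns to a fixed compact section. Hence there are infinitely many periodic orbits, compact invariant sets of positive entropy, and unbounded solutions that keep returning to a compact set. The proof uses no computer assistance.

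## 1. Introduction

### 1.1 Background

The Rikitake system [14], in the form given by Cook and Roberts [4], is

$$
\dot x=-\mu x+zy,\qquad \dot y=-\mu y+(z-a)x,\qquad \dot z=1-xy. \tag{1}
$$

Here $x,y$ are the currents in two coupled disk dynamos, and $z,\ z-a$ are the angular velocities of the disks. We take $\mu,a>0$ and write, as is customary,

$$
a=\mu(K^2-K^{-2}),\qquad K>1 .
$$

A *reversal* is a change of sign of the total current $x+y$ (cf. [13]). In the excluded case $K=1$ the plane $x+y=0$ is invariant, so there are no reversals.

Irregular reversals appear in the computations of Allan [2] and of Cook and Roberts [4]. Ito [7] mapped the periodic and chaotic regimes numerically. The problem we consider is to prove that (1) is chaotic.

Two features distinguish it from the corresponding problem for the Lorenz equations. Neither equilibrium $(\pm K,\pm K^{-1},\mu K^2)$ is hyperbolic. There is also no bounded absorbing set, since $z$ grows linearly along the invariant $z$-axis.

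### 1.2 Main results

**Definition 1.1.** System (1) *has chaotic reversals* if there are a compact disk $\Delta$ transversal to the flow, an integer $k_0$, and a function $\zeta$ with $\zeta(k)\to\infty$ as $k\to\infty$, such that the following hold.

* **(R1)** For every sequence $(k_j)_{j\in\mathbb Z}$ of integers $k_j\ge k_0$, some solution meets $\Delta$ exactly at an increasing sequence of times $(t_j)_{j\in\mathbb Z}$ and has exactly $k_j$ reversals in $(t_j,t_{j+1})$.
* **(R2)** This solution can be chosen periodic if the sequence is periodic, and bounded if the sequence is bounded. Both $\max_{[t_j,t_{j+1}]}z$ and the time from $t_j$ to the next reversal are at least $\zeta(k_j)$.
* **(R3)** For every $n\ge2$, the first return map of $\Delta$ has a compact invariant set on which it is semiconjugate to the full shift on $n$ symbols.

**Theorem 1.2.** *For every $K_0>1$ there is a constant $C$ such that (1) has chaotic reversals whenever $K\ge K_0$ and $\mu K\ge C\sqrt{\log K}$.*

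**Theorem 1.3.** *System (1) has chaotic reversals in each of the following ranges:*

1. *$K\ge2$ and $\mu K\ge20\sqrt{\log_2K}$, which includes all $K\ge2$, $\mu\ge10$;*
2. *$\mu\ge1$ and $a\ge90\mu$.*

**Corollary 1.4.** *For the parameters in Theorems 1.2 and 1.3:*

* *there are infinitely many periodic orbits, and their union is unbounded;*
* *the flow has positive topological entropy on a compact invariant set;*
* *uncountably many orbits satisfy $\limsup_{t\to\infty}z=\infty$ and $\liminf_{t\to\infty}|(x,y,z)|<\infty$.*

#### Outline of the proofs

After rescaling, (1) is a singularly perturbed system whose slow manifold is the $z$-axis. We place $\Delta$ across the axis. Above $\Delta$ lies an unbounded isolating segment with two exit faces. Orbits that stay in it for a long time are carried to a great height.

The main task is to show that all sufficiently high orbits come back to $\Delta$, and that their rotation about the axis tends to infinity with the height. For this we use two functions $\Psi_\pm$, whose derivatives are given by exact formulas (Lemma 3.1). They force the falling orbits to land on the attracting part of the axis, however high they started.

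An arc crossing the segment therefore contains a piece whose image winds infinitely often around the center of $\Delta$. A fixed point argument turns this into symbolic dynamics.

#### Related works

The closest rigorous works on (1) that we know are those of Barge [3], on invariant manifolds and the onset of reversal, and of Llibre and Messias [8], on the dynamics at infinity and the cases with first integrals or invariant planes. We know of no earlier proof of symbolic dynamics or positive entropy for (1).

Danca and Codreanu [6] observed very large excursions along the axis numerically at $\mu=1$, $a=90$, and proposed their rigorous study. Theorem 1.3 covers these values.

For the Lorenz equations, computer assisted proofs of chaos were given by Mischaikow and Mrozek [10] and Tucker [16], among others. A recent one by Mrozek, Srzednicki and Wanner [12] needs no numerical integration.

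Isolating segments were used to detect chaos by Srzednicki and Wójcik [15]; for covering relations see [17]. We use two techniques from Czechowski [5]. One is to combine a segment along a slow manifold with a covering argument for the fast motion. The other is to replace a partially defined Poincaré map by an everywhere defined map that agrees with it on the relevant orbits. Coding by infinitely many symbols through excursions towards infinity is familiar from the Sitnikov problem [11].

### 1.3 Organization of the paper

Section 2 contains an abstract topological theorem. Section 3 verifies its hypotheses for (1) and proves the main results. Section 4 lists what remains open.

### 1.4 Notation

A prime denotes the derivative along solutions of the rescaled system (2) below. In Sections 3.1–3.5 the parameters of the equation are fixed, and constants $C$, as well as those implicit in $O(\cdot)$, may depend on them. The symbol $\log$ is the natural logarithm.

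## 2. Topological tools

We use the Poincaré–Miranda theorem [9]. Let $f$ be a continuous map from a box $\prod_i[a_i,b_i]\subset\mathbb R^n$ to $\mathbb R^n$. If each $f_i$ is $\le0$ on the face $x_i=a_i$ and $\ge0$ on the face $x_i=b_i$, then $f$ has a zero.

Let $X=[R_0,R_*]\times[\pi/4,\pi/2]$, with coordinates $(R,\varphi)$. Assume:

* **(T1)** $O_+\subset X$ is relatively open, contains the edge $\varphi=\pi/2$, and is disjoint from the edge $\varphi=\pi/4$.
* **(T2)** $H:O_+\to\mathbb R$ is continuous, all its sublevel sets are compact, and $H<H_0$ on the edge $\varphi=\pi/2$.
* **(T3)** On $O=\{H\ge H_0\}$ we have continuous functions $\mathcal R:O\to[R_0,R_*]$ and $\Theta:O\to(0,\infty)$, with $\Theta\to\infty$ as $H\to\infty$.

Put
$$
X_k=\{q\in O:\ \Theta(q)-k\pi\in[\pi/4,\pi/2]\}.
$$
These sets are compact and pairwise disjoint. Since $\Theta$ is bounded on each set $\{H_0\le H\le M\}$, we have $\inf_{X_k}H\to\infty$ as $k\to\infty$.

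**Theorem 2.1.** *Under (T1)–(T3) there is $k_0$ with the following property. For every sequence $(k_j)_{j\in\mathbb Z}$ with $k_j\ge k_0$, there are points $q_j\in X_{k_j}$ such that*
$$
q_{j+1}=\bigl(\mathcal R(q_j),\ \Theta(q_j)-k_j\pi\bigr)\qquad(j\in\mathbb Z).
$$
*If $(k_j)$ is periodic, then $(q_j)$ can be chosen periodic.*

*Proof.* Choose $k_0\ge1$ so that $\Theta<k_0\pi$ on $\{H_0\le H\le H_0+1\}$. First let $(k_j)$ have period $n$, and set $M=(1+\max k_j)\pi$. Define
$$
\hat\Theta=\begin{cases}
0&\text{on }O_+\setminus O,\\
\min\{M,\ \min(1,H-H_0)\,\Theta\}&\text{on }O,\\
M&\text{on }X\setminus O_+ .
\end{cases}
$$
This function is continuous on $O_+$ and equals $M$ outside a compact subset of $O_+$. So it is continuous on $X$. By Tietze's theorem, extend $\mathcal R$ from the compact set $\bigcup_jX_{k_j}$ to a continuous function $\hat{\mathcal R}:X\to[R_0,R_*]$.

For $q_j=(R_j,\varphi_j)$, $j\in\mathbb Z/n\mathbb Z$, consider on $X^n$ the functions
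$$
R_j-\hat{\mathcal R}(q_{j-1}),\qquad \varphi_{j+1}+k_j\pi-\hat\Theta(q_j).
$$
The first is $\le0$ for $R_j=R_0$ and $\ge0$ for $R_j=R_*$. The second is negative for $\varphi_j=\pi/4$, where $\hat\Theta=M$, and positive for $\varphi_j=\pi/2$, where $\hat\Theta=0$. Hence all these functions have a common zero.

At this zero $k_0\pi\le\hat\Theta(q_j)<M$. Thus $q_j\in O$ and $\Theta(q_j)\ge k_0\pi$, which forces $H(q_j)>H_0+1$. It follows that $\hat\Theta(q_j)=\Theta(q_j)$, that $q_j\in X_{k_j}$, and that $\hat{\mathcal R}(q_j)=\mathcal R(q_j)$. This proves the periodic case.

For a general sequence, apply the periodic case to the periodic extension of $(k_j)_{|j|\le n}$. Then let $n\to\infty$ along a diagonal subsequence, using the compactness of each $X_{k_j}$. ∎

## 3. Chaotic reversals in the Rikitake model

### 3.1 Coordinates and exact identities

Set $\alpha=a/2$ and
$$
x=\alpha(u+v),\qquad y=\alpha(u-v),\qquad z=\alpha(1+w),
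$$
and take $\alpha t$ as the new time. Then (1) becomes
$$
u'=(w-\nu)u-v,\qquad v'=u-(w+\nu)v,\qquad w'=\varepsilon-u^2+v^2, \tag{2}
$$
with $\nu=2\mu/a=2/(K^2-K^{-2})$ and $\varepsilon=4/a^2$. We also put
$$
\lambda=\frac\varepsilon\nu=\frac2{a\mu},\qquad \rho=\sqrt{1+\nu^2}=\frac{K^4+1}{K^4-1}.
$$
System (2) has the symmetry $\iota(u,v,w)=(-u,-v,w)$. The $w$-axis is invariant, and all solutions considered below lie off it. For $\varepsilon=0$ the axis consists of equilibria, which are normally attracting exactly when $|w|<\rho$.

Write $(u,v)=\sqrt R(\cos\varphi,\sin\varphi)$, with $\varphi$ continuous along solutions. Define
$$
m=u^2-v^2,\quad p=uv,\quad h=w+p,\quad W=\sqrt{R+w^2},\quad D=R+p^2,
$$
$$
U=\frac{u^2}{1+u^2},\quad V=\frac{v^2}{1+v^2},\quad L_u=\log(1+u^2),\quad L_v=\log(1+v^2),
$$
$$
\Psi_+=h-\nu-\nu L_u,\qquad \Psi_-=h+\nu+\nu L_v .
$$
Note that $m^2+4p^2=R^2$.

**Lemma 3.1.** *Along solutions of (2),*
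$$
R'=2wm-2\nu R,\quad m'=2wR-2\nu m-4p,\quad p'=m-2\nu p,\quad \varphi'=1-w\sin2\varphi,
$$
$$
h'=\varepsilon-2\nu p,\qquad (W^2)'=2\varepsilon w-2\nu R,\qquad D'=2hm-2\nu R-4\nu p^2,
$$
*and*
$$
\Psi_+'=\varepsilon-2\nu U(h-\nu),\qquad \Psi_-'=\varepsilon-2\nu V(h+\nu). \tag{3}
$$

*Proof.* The first two lines follow by differentiation. Substituting $w=h-p$ gives
$$
L_u'=\frac{2(h-p-\nu)u^2-2p}{1+u^2}=2U(h-\nu)-2p,
$$
and in the same way $L_v'=2p-2V(h+\nu)$. Together with the formula for $h'$ this yields (3). ∎

We record three consequences.

* By the formula for $(W^2)'$, solutions exist for all time.
* The set $\{\Psi_-\ge0\}$ is forward invariant, because $h+\nu\le0$ on its boundary. Similarly, $\Psi_+'\le\varepsilon$ wherever $\Psi_+\ge0$.
* At multiples of $\pi/2$ we have $\varphi'=1$. So $\varphi$ crosses these values only upwards, and never drops by more than $\pi/2$. The reversals are the crossings of $\pi/2+\pi\mathbb Z$.

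Our section is
$$
\Delta=\{h=\rho,\ R\le R_*\},\qquad R_*=\min\{\lambda/2,\ \rho-1\}.
$$
It is a disk with coordinates $(u,v)$, and $w>1$ on it. It is transversal to the flow, since
$$
R\le R_*\quad\Longrightarrow\quad h'\ge\varepsilon-\nu R\ge\varepsilon/2. \tag{4}
$$

### 3.2 Estimates near infinity

Near the upper end of the axis we have $h\approx W$. We first show that a high orbit reaches the region where $h/W$ is small while $W$ is still large. This holds for all $\nu,\varepsilon>0$.

**Lemma 3.2.** *For every $\eta\in(0,1)$ and $W_1>0$ there is $W_0$ with the following property. A solution starting at $(u_0,0,w_0)$, with $u_0\ne0$ and $w_0\ge W_0$, reaches the set $\{h\le\eta W\}$ and satisfies $W\ge W_1$ up to that time.*

*Proof.* We may increase $W_1$. Put
$$
g=h-\tfrac\nu2(L_u-L_v),\qquad Z=\frac{wm}{W^4},\qquad G=\frac gW\,e^{\nu Z/2},
$$
$$
\sigma=U+V,\qquad s=\frac R{W^2}.
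$$
We have $|Z|\le1/W$ and $h=g+O(\log W)$. So for large $W$, the inequality $G\le\eta/2$ implies $h\le\eta W$.

We estimate $G'$ in the region
$$
\mathcal G=\{\eta/2\le G\le1,\ W\ge W_1\},
$$
with $o(1)$ referring to $W\to\infty$. In $\mathcal G$ the quantities $g$ and $W$ are comparable, and $p=h-w=O(W)$. Since $\sigma\ge R/(1+R)$,
$$
R\le(1+W^2)\sigma,\qquad \min\{R,W\}\le(1+W)\sigma. \tag{5}
$$

As $g=(\Psi_++\Psi_-)/2$, formula (3) gives $g'=\varepsilon-\nu\sigma h+\nu^2(U-V)$. Therefore
$$
(\log g)'=\varepsilon/g-\nu\sigma(1+o(1)),\qquad (\log W)'=\varepsilon w/W^2-\nu s. \tag{6}
$$
We have $w-g=O(\min\{R,W\})$. By (5), the terms containing $\varepsilon$ nearly cancel:
$$
\frac1g-\frac w{W^2}=\frac{R+w(w-g)}{gW^2}=O(\sigma/W).
$$
Next, $p^2=O(WR)$, so Lemma 3.1 gives $(wm)'=-R^2+2w^2R+O(WR)$. Hence
$$
Z'=2s-3s^2+O(R/W^3)=2s-3s^2+O(\sigma/W).
$$
Combining these formulas,
$$
(\log G)'=-\nu\sigma(1+o(1))+\nu\bigl(2s-\tfrac32s^2\bigr).
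$$
If $R\ge W$, then $\sigma\ge1-o(1)$, while $2s-\frac32s^2\le\frac23$. If $R\le W$, then $s=O(\sigma/W)$ by (5). Thus, for large $W_1$,
$$
(\log G)'\le-\nu\sigma/4,\qquad (\log g)'\ge-2\nu\sigma\qquad\text{in }\mathcal G. \tag{7}
$$

At the initial point, if $w_0\ge1$, we have $g/W\le1-\nu L_u/(2W)$ and
$$
Z\le \frac R{W^3}\le\frac{R}{(1+R)W}<\frac{L_u}W.
$$
So $G(0)<1$. We may assume $G(0)>\eta/2$, since otherwise there is nothing to prove.

By (7), as long as the solution stays in $\mathcal G$, the function $G$ decreases and $g/G^8$ does not decrease. Hence $g\ge(\eta/2)^8g(0)$. If $W_0$ is large, this keeps $W>W_1$. The solution can therefore leave $\mathcal G$ only through $G=\eta/2$.

It remains to show that it does leave. At points of $\mathcal G$ with $R\le1$ we have $g=w+O(R)$, $w>0$, $W=w+O(R)$ and $Z=O(R)$. Thus $1-G=O(R)$ there. Since $G\le G(0)<1$, the quantities $R$ and $\sigma$ are bounded away from zero while the solution stays in $\mathcal G$. By (7), $G$ reaches $\eta/2$ in finite time. ∎

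### 3.3 The descent

The next two lemmas involve positive constants $\delta,r,c,\kappa,d$ with
$$
\delta\le\tfrac12,\qquad c<\rho,\qquad c/\rho^2\le\kappa<1.
$$
Define
$$
b=\nu+\delta+2\varepsilon,\qquad \gamma=1-\frac{\nu\kappa}{\sqrt{1-\kappa^2}}-\frac\lambda{2(1-\kappa)},
$$
$$
J_0=(1+\kappa)r,\qquad B=\frac{J_0}{4(1-\kappa)^2},\qquad J_1=J_0\,e^{B-2\gamma d/\lambda}.
$$
Until the end of Section 3.5 we assume that $\gamma>0$ and that
$$
\lambda\bigl(\tfrac{16}5+5b^2\bigr)\bigl(1+\tfrac1r\bigr)\le2(\delta-4\varepsilon), \tag{C1}
$$
$$
b+\frac{\lambda B}{2\gamma}+\frac{\nu r}{1-\kappa}<c,\qquad b+d+\frac{\nu J_1}{1-\kappa^2}<c, \tag{C2}
$$
$$
\Bigl(\frac\rho{\rho-1}\Bigr)^3J_1<R_*. \tag{C3}
$$
The constants are chosen in Section 3.6.

Since $D\le R(1+R)$, on the set $\{D\ge r\}$ we have $R\ge r/(1+r)$. By (C1) this exceeds $\lambda$, so $\{D\ge r\}$ is disjoint from $\Delta$.

**Lemma 3.3.** *There are $\eta\in(0,1)$ and $W_1$ with the following property. A solution starting in*
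$$
\{W\ge W_1,\ h\le\tfrac12\eta W,\ \Psi_-\ge0\}
$$
*has $D>r$ initially and reaches $D=r$ in finite time. At the first such time, $\Psi_+\le\delta+2\varepsilon$. The increase of $\varphi$ up to that time tends to infinity uniformly as the initial value of $W$ tends to infinity.*

*Proof.* Let $0<\eta\le1/8$. The constants $C$ in this proof do not depend on $\eta$. Put
$$
N=\sqrt{1+R+(w+\nu)^2},\qquad \Xi=\Psi_+-\eta N,\qquad F=\Xi+2\varepsilon\,\frac pD,
$$
and consider
$$
\Omega=\{F\le\delta,\ \Psi_-\ge0,\ D\ge r\}.
$$
The term $2\varepsilon p/D$ compensates for the drift $\varepsilon$ in (3) near $u=0$, where $U$ vanishes.

Since $|p|/D\le1/2$, in $\Omega$ we have
$$
-\nu-\nu L_v\le h\le b+\nu L_u+\eta N. \tag{8}
$$
Also $L_u\le|u|$, $L_v\le|v|$ and $N\le1+\nu+\sqrt R+|p|+|h|$. Hence
$$
N\le C\sqrt D\le CR\qquad\text{in }\Omega. \tag{9}
$$
Without the condition $D\ge r$, the same argument gives $N\le C(1+\sqrt D)$.

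At the initial point $N\ge W-\nu$, so $F\le\frac12\eta W-\eta(W-\nu)+\varepsilon$. For large $W_1$ this is negative, and $D>r$. Thus the solution starts in $\Omega$.

*Step 1: $F'<0$ on $\Omega\cap\{F=\delta\}$.* We have
$$
NN'=-2\nu u^2+\varepsilon(w+\nu),\qquad N^2\ge1+u^2.
$$
So $N'\ge-2\nu UN-\varepsilon$, and (3) gives
$$
\Xi'\le(1+\eta)\varepsilon-2\nu U\,\Xi. \tag{10}
$$
On $F=\delta$ we have $\Xi\ge\delta-\varepsilon>0$, and hence $h>0$. By Lemma 3.1,
$$
\Bigl(\frac pD\Bigr)'=\frac mD-\frac{2hpm}{D^2}+\frac{2\nu p^3}{D^2}.
$$

We use two elementary bounds. First, $p^2/D\le p^2/(v^2+p^2)=U$ when $v\ne0$, so $2|p|^3/D^2\le U$. Second, $L_u|p|/D\le U$. For $|u|\le1$ this follows from $L_u/2\le u^2/2\le U$. For $|u|\ge1$ it follows from $|p|/D\le1/(2|u|)$, $L_u\le|u|$ and $U\ge1/2$.

These bounds, together with $|m|\le D$, (8) and (9), give
$$
\Bigl(\frac pD\Bigr)'\le\frac mD+\frac{2b|p|}D+3\nu U+C\eta.
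$$
Let $\xi=1-v^2/D\in[0,1]$. Since $1+D=(1+u^2)(1+v^2)$, we have $\xi=U(1+1/D)$. Also $u^2/D\le\xi$. Therefore
$$
\frac mD+\frac{2b|p|}D\le2\xi-1+2b\sqrt{\xi(1-\xi)}\le-\frac35+\Bigl(\frac85+\frac52b^2\Bigr)\xi,
$$
where we used $2b\sqrt{\xi(1-\xi)}\le\frac25(1-\xi)+\frac52b^2\xi$. Combining this with (10),
$$
F'\le-\frac\varepsilon5+C\eta+\nu U\Bigl[\lambda\bigl(\tfrac{16}5+5b^2\bigr)\bigl(1+\tfrac1r\bigr)-2(\delta-4\varepsilon)\Bigr].
$$
By (C1), this is negative for small $\eta$. So the solution stays in $\Omega$ until $D=r$.

*Step 2: the solution reaches $D=r$.* By (8), (9) and $1/R\le1+1/r$, in $\Omega$ we have
$$
w=h-p\le R\Bigl[\bigl(2b+\tfrac12\bigr)\bigl(1+\tfrac1r\bigr)+C\eta\Bigr].
$$
The inequality $4b+1\le\frac{16}5+5b^2$ holds for all $b$. So (C1) gives $\lambda w\le(\delta+C\eta)R\le\frac34R$ for small $\eta$. Hence
$$
(W^2)'=-2\nu(R-\lambda w)\le-\frac{\nu r}{2(1+r)}\qquad\text{in }\Omega,
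$$
and $D=r$ is reached in finite time. At that time $N\le C$ by (9). Thus $\Psi_+\le\delta+\varepsilon+C\eta\le\delta+2\varepsilon$ for small $\eta$. We now fix $\eta$.

*Step 3: rotation.* We have
$$
\varphi'=1+\frac{2p(p-h)}R.
$$
If $|p|\ge|h|$, then $\varphi'\ge1$. If $|p|<|h|$, then $N\le1+\nu+\sqrt R+2|h|$. In $\Omega$, this and (8) imply
$$
|h|\le C+C\log(1+R)+\sqrt R/6,\qquad N\le C(1+\sqrt R).
$$
For large $N$ we then have $h^2\le R$, and so $\varphi'\ge1-h^2/(2R)\ge1/2$.

Thus there is $N_0$ such that $\varphi'\ge1/2$ and $D>r$ on $\Omega\cap\{N\ge N_0\}$. Since $N'\ge-(2\nu+\varepsilon)N$, the solution stays in this set for a time at least $(2\nu+\varepsilon)^{-1}\log(N(0)/N_0)$. Afterwards $\varphi$ cannot drop by more than $\pi/2$. This proves the last assertion. ∎

### 3.4 The passage along the slow manifold

**Lemma 3.4.** *There is $R_0\in(0,R_*)$ with the following property. A solution starting in*
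$$
\{D=r,\ \Psi_+\le\delta+2\varepsilon,\ \Psi_-\ge0\}
$$
*has $h<\rho$ initially and reaches $h=\rho$ in finite time. At the first such time, $R_0\le R<R_*$.*

*Proof.* Put $\theta=\rho^{-2}$, so that $1-\theta=\nu^2\theta$. Define
$$
Q=R-2\theta hp,\qquad J=Q+p^2,\qquad k=\theta|h|.
$$
When $k<1$ we have
$$
Q\ge(1-k)R,\qquad Q\ge(1-k^2)\max\{u^2,v^2\},\qquad Q\ge\sqrt{1-k^2}\,|m|. \tag{11}
$$
The last inequality follows from $m^2+4p^2=R^2$ by Cauchy–Schwarz. Lemma 3.1 gives
$$
J'=-2\nu Q+2(1-\theta)hm-4\nu(1-\theta)p^2-2\theta\varepsilon p.
$$
Hence, for $|h|\le\rho$,
$$
J'\le-2\nu Q\Bigl(1-\frac{\nu k}{\sqrt{1-k^2}}\Bigr)+\frac{\varepsilon Q}{\rho^2-|h|}. \tag{12}
$$
The expression in parentheses is nonnegative, because $k\le1/\rho$. For $|h|\le c$, inequality (12) gives $J'\le-2\nu\gamma Q$.

*Step 1: contraction.* We claim that $|h|<c$ on $[0,t_1]$, where $t_1=d/\varepsilon$. The consequences of Lemma 3.1 give
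$$
|h|\le b+\varepsilon t+\nu\max\{u^2,v^2\}\qquad(t\ge0). \tag{13}
$$
In particular $|h(0)|\le b+\nu r<c$, and so $J(0)\le J_0$.

While $|h|\le c$, we have $J\le Q(1+\beta J)$ with $\beta=1/(4(1-\kappa)^2)$. Therefore $(\log J+\beta J)'\le-2\nu\gamma$, and
$$
J(t)\le J_0\min\{1,e^{B-2\nu\gamma t}\}.
$$
By (11) and (13),
$$
|h(t)|\le b+\varepsilon t+\frac{\nu J_0}{1-\kappa^2}\min\{1,e^{B-2\nu\gamma t}\}.
$$
The right side increases up to $t_0=B/(2\nu\gamma)$ and is convex afterwards. By (C2) it is less than $c$ at $t_0$ and at $t_1$, hence on all of $[0,t_1]$. The claim follows by continuity, and $J(t_1)\le J_1$.

*Step 2: drift to the section.* By (11) and (C3), $R(t_1)<R_*$. For $t\ge t_1$, as long as $R\le R_*$ and $h\le\rho$, we have $h'\ge\varepsilon/2$ by (4).

During this time, $J$ decreases while $h\le c$. For $c\le h\le\rho$, inequality (12) gives
$$
J'\le\frac{2h'J}{\rho^2-h},
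$$
so $(\rho^2-h)^2J$ does not increase. Thus $J\le(\rho/(\rho-1))^2J_1$. By (11) and (C3),
$$
R\le\frac J{1-1/\rho}\le\Bigl(\frac\rho{\rho-1}\Bigr)^3J_1<R_*.
$$
Hence $R<R_*$ persists, and $h$ reaches $\rho$ by the time $t_1+4\rho/\varepsilon$.

Up to that time $R$, $h$ and therefore $w$ are bounded uniformly in the initial point. Since $R'\ge-2(|w|+\nu)R$ and $R(0)\ge r/(1+r)$, we obtain a uniform positive lower bound $R_0$. ∎

**Proposition 3.5.** *There is $H_0>\rho$ such that every solution starting at $(u_0,0,w_0)$, with $u_0\ne0$ and $w_0\ge H_0$, meets $\Delta$. At the first meeting, $R_0\le R<R_*$. The increase of $\varphi$ up to that time tends to infinity as $w_0\to\infty$, uniformly in $u_0$.*

*Proof.* Initially $\Psi_-=w_0+\nu>0$, so $\Psi_-\ge0$ for all later times. Take $\eta$ and $W_1$ from Lemma 3.3, with $W_1>\max_\Delta W$. Apply Lemma 3.2 with $\eta/2$, then Lemma 3.3, then Lemma 3.4. In the three stages we have, respectively, $W\ge W_1$, $D\ge r$ and $h<\rho$. So $\Delta$ is not met before the end of the third stage.

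As $w_0\to\infty$, Lemma 3.2 allows $W_1\to\infty$. The increase of $\varphi$ in the second stage then tends to infinity, while each of the other stages loses at most $\pi/2$. ∎

### 3.5 The isolating segment and symbolic dynamics

**Theorem 3.6.** *If the constants of Section 3.3 can be chosen so that $\gamma>0$ and (C1)–(C3) hold, then (1) has chaotic reversals.*

*Proof.* Regard $X=[R_0,R_*]\times[\pi/4,\pi/2]$ as a subset of $\Delta$. It lies in the segment
$$
S=\{R>0,\ \pi/4\le\varphi\le\pi/2,\ w>1\}.
$$
In $S$ we have $m\le0$, so $w'\ge\varepsilon$ and $R'<0$. On the face $\varphi=\pi/4$ we have $\varphi'=1-w<0$. On the face $\varphi=\pi/2$ we have $\varphi'=1$. Thus solutions can leave $S$ only through these two faces, and they do so transversally.

Let $O_\pm\subset X$ be the sets of points whose orbits leave through $\varphi=\pi/2$ and $\varphi=\pi/4$, respectively. They are disjoint and relatively open, each contains the corresponding edge of $X$, and the exit time is continuous on them. This gives (T1).

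For $q\in O_+$, let $H(q)$ be the value of $w$ at the exit. Then $H=\rho<H_0$ on the edge $\varphi=\pi/2$. If $H\le M$, the exit time is at most $M/\varepsilon$. So a limit of points of $\{H\le M\}$ leaves $S$ in finite time. It cannot belong to the open set $O_-$, and hence belongs to $\{H\le M\}$. This gives (T2).

Now let $H(q)\ge H_0$. While the orbit of $q$ is in $S$, we have $R\le R_*$, so $h$ increases by (4). At the exit $h=w=H(q)$. Afterwards, while $\pi/2\le\varphi\le\pi$, we have $p\le0$. Hence $h'\ge\varepsilon$, $w\ge h>0$ and $\varphi'\ge1$. The orbit therefore reaches $\varphi=\pi$, without returning to $\Delta$, at a point with $v=0$ and $w\ge H(q)$.

By Proposition 3.5, the first return $P(q)$ to $\Delta$ exists. It is transversal and lies in the relative interior of $\Delta$. So $P$ and the return time are continuous on $O=\{H\ge H_0\}$.

Let $\mathcal R(q)$ be the value of $R$ at the return. Let $\Theta(q)$ be the value of $\varphi$ there, continued along the orbit from its initial value in $[\pi/4,\pi/2]$. Then $\Theta>\pi$, and (T3) follows from Proposition 3.5.

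Given a sequence $(k_j)$, Theorem 2.1 provides points $q_j\in X_{k_j}$ with
$$
P(q_j)=\iota^{k_j}q_{j+1}.
$$
By symmetry, the successive intersections of the orbit of $q_0$ with $\Delta$ are the points $q_j$ or $\iota q_j$. The points $q_j$ do not lie on the edge $\varphi=\pi/2$. Between the $j$-th intersection and the next, $\varphi$ therefore crosses exactly $k_j$ values in $\pi/2+\pi\mathbb Z$. Return times to the compact transversal disk $\Delta$ are bounded below, so $t_j\to\pm\infty$ as $j\to\pm\infty$. This proves (R1).

If $(q_j)$ has period $n$, the orbit closes after $n$ or $2n$ returns. If $(k_j)$ is bounded, the points $q_j$ lie in a compact subset of $O$, so the return times and the orbit are bounded. In $S$ we have $w'\le\varepsilon+R_*$, and $w\le\rho$ on $X$. So the first reversal after $q_j$ occurs at height $w=H(q_j)$, after a time at least $(H(q_j)-\rho)/(\varepsilon+R_*)$. Since $\inf_{X_k}H\to\infty$, this proves (R2).

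Finally, $P$ is continuous and injective on the compact set
$$
\bigcup_{k=k_0}^{k_0+n-1}(X_k\cup\iota X_k).
$$
The maximal invariant subset of this set is compact. Recording the index $k$ of each iterate defines a continuous map to the full shift on $n$ symbols, and this map intertwines $P$ with the shift. It is onto by the construction above. This proves (R3). ∎

### 3.6 Proofs of the main results

#### Proof of Theorem 1.3

*Range 1.* Here $\nu\le8/15$ and
$$
\frac1\lambda=\frac12\mu^2K^2(1-K^{-4})\ge\frac{375}2\log_2K.
$$
In particular $\lambda\le2/375$, $\varepsilon<0.00285$ and $1/\lambda\ge270\log K$. Take
$$
\delta=0.2,\qquad r=0.1,\qquad c=\nu+\tfrac7{15},\qquad \kappa=0.78,\qquad d=0.25.
$$
Then $c\le1<\rho$. The function $0.78(1+\nu^2)-\nu-\frac7{15}$ decreases on $[0,8/15]$ and is positive at $8/15$. So $c/\rho^2\le\kappa$. Furthermore,
$$
b\le\nu+0.2057<0.74,\qquad \gamma\ge0.32,\qquad B\le0.92,\qquad J_1\le0.45\,e^{-0.16/\lambda}<e^{-30}.
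$$
The left side of (C1) is below $0.35$, and its right side is above $0.37$. Both left sides in (C2) are below $\nu+0.46<c$.

For (C3), note that $\rho/(\rho-1)=(K^4+1)/2\le K^4$ and $\rho-1>2K^{-4}$. Also $e^{-0.08/\lambda}\le\min\{K^{-21},\lambda\}$. So the left side of (C3) is at most $0.45\,\lambda K^{-9}<R_*$.

Since $K\ge2\sqrt{\log_2K}$ for $K\ge2$, this range contains all $K\ge2$, $\mu\ge10$.

*Range 2.* Here $\lambda\le\nu\le1/45$ and $\varepsilon<0.0005$. Take
$$
\delta=0.15,\qquad r=0.35,\qquad c=\kappa=0.85,\qquad d=0.67.
$$
Then
$$
b\le0.174,\qquad \gamma\ge0.88,\qquad B\le7.2,\qquad J_1\le e^{7.2-1.17/\lambda}<e^{-45}.
$$
The left side of (C1) is below $0.29$, and its right side is above $0.29$. The left sides in (C2) are below $0.32$ and $0.845$, respectively.

Since $\rho-1=\nu^2/(\rho+1)$, we have $\rho/(\rho-1)\le3/\lambda^2$ and $R_*\ge\lambda^2/3$. Thus (C3) follows from
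$$
81\,\lambda^{-8}e^{7.2-1.17/\lambda}<1.
$$
The left side increases with $\lambda$ on $(0,1/45]$ and is below $e^{-10}$ at $\lambda=1/45$.

In both ranges Theorem 3.6 applies. ∎

#### Proof of Theorem 1.2

Theorem 1.3 covers $K\ge2$. For $K_0\le K\le2$, the parameter $\nu$ ranges over a compact subset of $(0,\infty)$. Take
$$
c=\frac{\nu+\rho}2,\qquad \kappa=\frac c{\rho^2},\qquad \delta=d=\frac{c-\nu}4,\qquad r=\frac{(1-\kappa)\delta}\nu.
$$
Since $\kappa<1/\rho$, we have $\nu\kappa<\sqrt{1-\kappa^2}$.

Let $\lambda\to0$, so that $\varepsilon=\lambda\nu\to0$. The following statements hold uniformly in $\nu$:

* $\gamma$ tends to a positive limit, and $J_1$ is exponentially small in $1/\lambda$;
* the two sides of (C1) tend to $0$ and $2\delta$;
* both left sides in (C2) tend to $\nu+2\delta<c$;
* $R_*=\lambda/2$ for small $\lambda$, so (C3) holds eventually.

Hence Theorem 3.6 applies for all $\lambda\le\lambda_0(K_0)$. Since $\lambda=2/(\mu^2K^2(1-K^{-4}))$, this is ensured by $\mu K\ge C\sqrt{\log K}$ with $C=C(K_0)$ large. ∎

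#### Proof of Corollary 1.4

Constant sequences give distinct periodic orbits, whose heights tend to infinity by (R2). Sequences with $k_j\to\infty$ as $j\to\infty$ give orbits with $\limsup_{t\to\infty} z=\infty$ that return to $\Delta$ at times $t_j\to\infty$. There are uncountably many such sequences up to shifts.

Over the compact set in (R3) with $n=2$, the flow is a suspension whose roof function is continuous and bounded by some $T$. Abramov's formula [1] says that the entropy of a suspended invariant measure is the entropy of the base measure divided by the mean roof. Together with the variational principle, it shows that the topological entropy of this suspension is at least $(\log2)/T$. ∎

## 4. Concluding remarks

The theorems establish chaos for every asymmetry $K>1$ and for every dissipation $\mu>0$, in each case for a half-line of values of the other parameter. They leave the following questions open.

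1. *Moderate parameters.* The frequently simulated values $(\mu,K)=(1,2)$ and $(\mu,a)=(2,5)$ lie outside our explicit ranges. Lemma 3.2 and the segment $S$ are available for all parameters, so only the estimates of Sections 3.3 and 3.4 would need to be replaced.
2. *Attractors.* We do not prove that the invariant sets found here are hyperbolic or attracting. They may coexist with stable periodic orbits, such as the one observed in [6].
3. *Small dissipation.* The factor $\sqrt{\log K}$ enters only through (C3). We do not know whether it can be removed.

## References

[1] L. M. Abramov, On the entropy of a flow, *Dokl. Akad. Nauk SSSR* 128 (1959), 873–875.

[2] D. W. Allan, On the behaviour of systems of coupled dynamos, *Proc. Cambridge Philos. Soc.* 58 (1962), 671–693.

[3] M. Barge, Invariant manifolds and the onset of reversal in the Rikitake two-disk dynamo, *SIAM J. Math. Anal.* 15 (1984), 514–529.

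[4] A. E. Cook and P. H. Roberts, The Rikitake two-disc dynamo system, *Proc. Cambridge Philos. Soc.* 68 (1970), 547–569.

[5] A. Czechowski, *Rigorous numerics for a singular perturbation problem*, PhD thesis, Jagiellonian University, 2015; arXiv:1909.06207.

[6] M.-F. Danca and S. Codreanu, Finding the Rikitake's attractors by parameter switching, arXiv:1102.2164.

[7] K. Ito, Chaos in the Rikitake two-disc dynamo system, *Earth Planet. Sci. Lett.* 51 (1980), 451–456.

[8] J. Llibre and M. Messias, Global dynamics of the Rikitake system, *Physica D* 238 (2009), 241–252.

[9] C. Miranda, Un'osservazione su un teorema di Brouwer, *Boll. Un. Mat. Ital.* (2) 3 (1940), 5–7.

[10] K. Mischaikow and M. Mrozek, Chaos in the Lorenz equations: a computer-assisted proof, *Bull. Amer. Math. Soc.* 32 (1995), 66–72.

[11] J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.

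[12] M. Mrozek, R. Srzednicki and T. Wanner, On detecting periodic orbits and Lorenz-like chaotic dynamics, arXiv:2612.02185.

[13] F. Nakajima and S. Inoue, Modification of Rikitake's model for the geomagnetic field, *RIMS Kôkyûroku* 1688.

[14] T. Rikitake, Oscillations of a system of disk dynamos, *Proc. Cambridge Philos. Soc.* 54 (1958), 89–105.

[15] R. Srzednicki and K. Wójcik, A geometric method for detecting chaotic dynamics, *J. Differential Equations* 135 (1997), 66–82.

[16] W. Tucker, A rigorous ODE solver and Smale's 14th problem, *Found. Comput. Math.* 2 (2002), 53–117.

[17] P. Zgliczyński and M. Gidea, Covering relations for multidimensional dynamical systems, *J. Differential Equations* 202 (2004), 32–58.
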